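# Strongly non-nilpotent complex structures on nilpotent Lie algebras with large center

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify, in every dimension $2n\ge 10$, the nilpotent Lie algebras with center of dimension at least $n-3$ that admit a strongly non-nilpotent complex structure. They exist only in dimensions 10, 12 and 14. This extends the eight-dimensional classification of Latorre, Ugarte and Villacampa to all the cases of equality in their bound for the center. We also show that the largest possible center has dimension between $n-\sqrt{3n}$ and $n+1-\sqrt{2n+1}$, and we compute it for $4\le n\le 14$.

## 1. Introduction

An invariant complex structure on a nilmanifold is given by a complex structure $J$ on a nilpotent Lie algebra (NLA) $\mathfrak g$. If the center $Z(\mathfrak g)$ contains a non-zero $J$-invariant subspace, then $(\mathfrak g,J)$ is an extension of a smaller pair [LUV1, Section 2]. The remaining structures, those with $Z(\mathfrak g)\cap JZ(\mathfrak g)=0$, are called *strongly non-nilpotent* (SnN).

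The six-dimensional case is settled in [S, COUV]. For $\dim\mathfrak g=2n\ge 8$, Latorre, Ugarte and Villacampa proved that an SnN structure forces $\dim Z(\mathfrak g)\le n-3$ [LUV1, Theorem 3.11]. Equality always holds for $n=4$, and the main theorem of [LUV2] lists the corresponding Lie algebras. The other non-nilpotent structures in dimension 8 are classified in [LU]. In higher dimensions there are examples, such as a ten-dimensional one with two-dimensional center [CFGU] and the graded algebras of [M]. We are not aware of any classification, nor of a better bound for the center.

Our goal is to solve the case $\dim Z(\mathfrak g)=n-3$ for all $n$. Two types of Lie algebras appear.

For the first type, let $Y$ be a finite-dimensional $\mathbb C[s,t]$-module on which $s,t$ act nilpotently, with a conjugation such that $\overline{sy}=t\bar y$. Let $\ell$ be a real linear form on $Y$. We denote by $\mathfrak g(Y,\ell)$ the NLA with $\mathfrak g_{\mathbb C}^*=\langle\omega,\bar\omega\rangle\oplus Y$ and
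$$d\omega=0,\qquad dy=\omega\wedge sy+\bar\omega\wedge ty+i\,\ell(y)\,\omega\wedge\bar\omega\quad (y\in Y).\tag{1}$$
Only the restriction of $\ell$ to $\operatorname{soc}Y=\ker s\cap\ker t$ matters (see Section 4.1). We need the modules
$$A_1=\frac{\mathbb C[s,t]}{(s^2,t^2)},\quad A_4=\frac{\mathbb C[s,t]}{(s^3,t^3)},\quad A_3=\frac{A_4}{(s^2t^2)},\quad A_2=\frac{A_4}{(s^2t-st^2)},$$
and the following extensions by a real vector $u$:
$$\hat A_2=A_2\oplus\mathbb Cu,\ \ su=s^2,\ tu=t^2;\qquad \hat A_3=A_3\oplus\mathbb Cu,\ \ su=is^2t,\ tu=-ist^2.$$
We write $\mathbb C^j$ for the trivial module with real basis $v_1,\dots,v_j$, and we put $Q=s^2-st+t^2$.

For the second type, consider complex 1-forms $a,b,c$ and real 1-forms $\alpha,\theta,\eta^1,\eta^2$. Omitting wedge signs, put
$$\sigma=ia\bar a,\qquad \tau=b\bar a+\bar ba,\qquad \Omega=i(c\bar a+a\bar c-b\bar b).$$
For $\varepsilon,\mu\in\mathbb R$, $\nu\in\mathbb C$ and $\Theta\in\{0,\sigma,\tau\}$, the ten-dimensional NLA $\mathfrak n(\varepsilon,\nu,\mu;\Theta)$ is defined by
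$$da=0,\quad d\alpha=\varepsilon\sigma,\quad db=a\alpha,\quad d\theta=\varepsilon\tau+\mu\sigma,\quad dc=ia\theta+b\alpha+\nu\tau+\bar\nu ab,\tag{2}$$
together with $d\eta^1=\Omega$ and $d\eta^2=\Theta$.

**Theorem 1.1 (Classification of nilpotent Lie algebras).** *Let $\mathfrak g$ be an NLA of dimension $2n\ge10$ with $\dim Z(\mathfrak g)\ge n-3$. Then $\mathfrak g$ admits an SnN complex structure if and only if it is isomorphic to exactly one of the following.*

**(A)** *The algebras $\mathfrak g(Y,\ell)$ in this table:*

| $2n$ | $Y$ | real basis of $\operatorname{soc}Y$ | values of $\ell$ |
|---|---|---|---|
| 10 | $A_1\oplus A_1$ | $(st,0),\ (0,st)$ | $(0,0),\ (1,0)$ |
| 10 | $A_2\oplus\mathbb C$ | $s^2t,\ Q,\ v_1$ | $(0,0,0),\ (0,0,1),\ (0,1,0),\ (1,0,0),\ (1,1,0)$ |
| 10 | $\hat A_2$ | $s^2t,\ Q$ | $(0,0),\ (0,1),\ (1,0)$ |
| 12 | $A_3\oplus\mathbb C^2$ | $s^2t+st^2,\ i(s^2t-st^2),\ v_1,\ v_2$ | $(0,0,0,0),\ (0,0,1,0),\ (1,0,0,0)$ |
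| 12 | $\hat A_3\oplus\mathbb C$ | $s^2t+st^2,\ i(s^2t-st^2),\ v_1$ | $(0,0,0),\ (0,0,1),\ (1,0,0)$ |
| 14 | $A_4\oplus\mathbb C^3$ | $s^2t^2,\ v_1,\ v_2,\ v_3$ | $(0,0,0,0),\ (0,1,0,0),\ (1,0,0,0)$ |

**(B)** *The ten-dimensional algebras*

- $\mathfrak n(1,\nu,0;0)$ *and* $\mathfrak n(0,\nu,0;\sigma)$, *where* $\nu\in\{0,1\}$;
- $\mathfrak n(0,0,\mu;\Theta)$, *where* $\mu\in\{0,\pm1\}$ *and* $\Theta\in\{0,\tau\}$;
- $\mathfrak n(0,1,\mu;\Theta)$, *where* $\mu\in\mathbb R$ *and* $\Theta\in\{0,\tau\}$.

Thus there are twenty algebras and two one-parameter families in dimension 10, six algebras in dimension 12, three in dimension 14, and none beyond. The example of [CFGU], reproduced in [LUV1, Example 2.4], is $\mathfrak g(A_1\oplus A_1,0)$. Together with [LUV2, Theorem 1.1], this completes the case $\dim Z(\mathfrak g)=n-3$.

Let $z(n)$ be the largest dimension of the center of a $2n$-dimensional NLA with an SnN structure. Our second result gives the order of magnitude of $n-z(n)$.

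**Theorem 1.2.** *For every $n\ge4$,*
$$n-\sqrt{3n}<z(n)\le n+1-\sqrt{2n+1}.$$
*Moreover, $z(n)=n-3$ for $4\le n\le7$, $z(n)=n-4$ for $8\le n\le10$, and $z(n)=n-5$ for $11\le n\le14$.*

We do not determine the asymptotic constant between $\sqrt2$ and $\sqrt3$. The classification in dimension 10 with one-dimensional center also remains open, and we do not classify the complex structures on the listed algebras up to equivalence.

Section 2 studies the action of $JZ(\mathfrak g)$. In Section 3 we split the structures into two families and reduce their equations. Theorem 1.1 is proved in Section 4, and Theorem 1.2 in Section 5.

## 2. The center of an NLA with an SnN complex structure

Let $J$ be an SnN structure on a $2n$-dimensional NLA $\mathfrak g$. Write $\mathfrak G=\mathfrak g_{\mathbb C}=\mathfrak p\oplus\mathfrak q$, where the subalgebras $\mathfrak p$ and $\mathfrak q=\bar{\mathfrak p}$ are the eigenspaces of $J$. Let $\mathfrak z$ be the center of $\mathfrak G$. The SnN condition means that $\mathfrak z\cap\mathfrak p=0$. Put
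$$k=\dim\mathfrak z,\quad m=n-k,\quad W=\mathfrak z\oplus J\mathfrak z,\quad W_1=W\cap\mathfrak p,\quad W_2=W\cap\mathfrak q,\quad T=\mathfrak p/W_1.$$
Then $\dim T=m$.

For $\zeta=\zeta_1+\zeta_2\in\mathfrak z$, with $\zeta_1\in\mathfrak p$ and $\zeta_2\in\mathfrak q$, let $D_\zeta=\operatorname{ad}\zeta_1=-\operatorname{ad}\zeta_2$. These derivations form $\operatorname{ad}W$. They preserve $\mathfrak p$ and $\mathfrak q$, a standard fact also used in [LUV1]. The subalgebra $W$ is abelian, since $[\zeta_1,\xi_1]=[\zeta_2,\xi_2]\in\mathfrak p\cap\mathfrak q$.

Let $\Pi\subset\operatorname{End}T$ be the space of commuting nilpotent operators induced by the $D_\zeta$. The subalgebra $\mathfrak q$ acts on $T\cong\mathfrak G/(\mathfrak q+W)$ by a nilpotent representation $\rho$, and $\rho(W_2)=\Pi$.

**Lemma 2.1.** (i) *No non-zero element of $\mathfrak p$ commutes with $\mathfrak q$, and vice versa.*

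(ii) *If $w\in W$ and $[w,\mathfrak G]\subset W$, then $w\in\mathfrak z$.*

*Proof.* (i) Suppose $x\in\mathfrak p$ commutes with $\mathfrak q$. By the Poincaré–Birkhoff–Witt theorem, the ideal generated by $x$ is $U(\mathfrak p)U(\mathfrak q)x=U(\mathfrak p)x\subset\mathfrak p$. A non-zero ideal meets the center, so $x=0$.

(ii) Let $D=\operatorname{ad}w$, so that $D\mathfrak p\subset W_1$ and $D\mathfrak q\subset W_2$. For $x\in\mathfrak p$ and $y\in\mathfrak q$ we have $D[x,y]=[Dx,y]+[x,Dy]$. The first summand lies in $\mathfrak q$ and the second in $\mathfrak p$. Comparing components gives
$$[D\mathfrak p,\mathfrak q]\subset D\mathfrak q,\qquad[\mathfrak p,D\mathfrak q]\subset D\mathfrak p.$$
If $D\neq0$, choose a non-zero element of $D\mathfrak p\cup D\mathfrak q$ lying as deep as possible in the descending central series. It contradicts (i). ∎

We use the theorem of Schur [Sc, J]: a space of commuting complex $m\times m$ matrices has dimension at most $\lfloor m^2/4\rfloor+1$. For $m=4$, equality holds only for $\mathbb C\,\mathrm{Id}\oplus\operatorname{Hom}(\mathbb C^4/E,E)$ with $\dim E=2$.

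**Proposition 2.2.** *One has $k\le2\dim\Pi\le2\lfloor m^2/4\rfloor$. If $\dim\Pi=1$, then $k=1$.*

*Proof.* By Lemma 2.1, $\zeta\mapsto D_\zeta$ embeds $\mathfrak z$ into $\Pi\oplus\bar\Pi\subset\operatorname{End}T\oplus\operatorname{End}\bar T$. Now apply Schur's theorem to $\Pi\oplus\mathbb C\,\mathrm{Id}$.

Suppose that $\dim\Pi=1$ and $k=2$. Let $\xi$ span the kernel of $\mathfrak z\to\Pi$, and let $w$ be the $\mathfrak q$-component of $\bar\xi$. Then $[w,\mathfrak q]\subset W_2$, and $\rho(w)$ spans $\Pi$.

By Lemma 2.1(i), there is $y\in\mathfrak q$ with $[y,w]\ne0$. The operator $[\rho(y),\rho(w)]$ is a multiple of $\rho(w)$, so it vanishes by nilpotency. After scaling $y$ we therefore have $[y,w]=-\xi_2\equiv\bar w$ modulo $\mathfrak z$. Hence $[\bar y,[y,w]]\equiv w$ modulo $\mathfrak z$, which is impossible in an NLA. ∎

**Proposition 2.3.** *Suppose that $\Pi=\operatorname{Hom}(T/E,E)$, where $e=\dim E$ and $\dim T/E$ belong to $\{1,2\}$. Then $V=W+[W,\mathfrak G]$ is a $J$-invariant abelian ideal of dimension $2(k+e)$, and $k\le e^2$.*

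*Proof.* We have $V=V_1\oplus V_2$, where $V_1\subset\mathfrak p$ is the preimage of $E$ and $V_2=\bar V_1$. Also $[W,V]\subset W$. Below, $D$ denotes an element of $\operatorname{ad}W$.

*$V$ is an ideal.* Take an Engel flag $(F_j)$ for $\rho$, and let $j$ be minimal with $F_j\not\subset E$. Then $E=\Pi F_j\subset F_{j-1}\subset E$, so $E$ is $\rho$-stable. Thus the $\mathfrak p$-component of $[\mathfrak q,V_1]$ lies in $V_1$, and the $\mathfrak q$-component of $[\mathfrak p,V_2]$ lies in $V_2$. The identity $[y,Dx]=D[y,x]-[Dy,x]$, for $x\in\mathfrak p$ and $y\in\mathfrak q$, now gives $[\mathfrak q,V_1]\subset V$.

If $\dim T/E=1$, then $V_1$ equals the proper ideal $W_1+[\mathfrak p,\mathfrak p]$ of $\mathfrak p$. If $\dim T/E=2$, let $x\in\mathfrak p$ and $v\in V_1$. Choose $x'\in\mathfrak p$ and $D$ with $Dx\in W_1$ and $Dx'\in v+W_1$. Then $[x,Dx']=D[x,x']-[Dx,x']\in V_1$. In both cases $[\mathfrak p,V_1]\subset V_1$, so $V$ is an ideal.

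*$V$ is abelian.* The NLAs $V_j/W_j$ have dimension at most 2, so they are abelian. For $x\in\mathfrak p$ and $y\in V_2$ we have $[Dx,y]=D[x,y]-[x,Dy]\in W+\mathfrak p$. By conjugation,
$$[V_1,V_2]\subset(W+\mathfrak p)\cap(W+\mathfrak q)=W.$$
Hence $[V,V]\subset W$, and the Jacobi identity gives $[[W,V],\mathfrak G]\subset W$. By Lemma 2.1, $[W,V_1]\subset\mathfrak z\cap\mathfrak p=0$, and likewise $[W,V_2]=0$. The centralizer of $V$ is an ideal containing $W$, so it contains $V$.

*The bound.* The quotient $\mathfrak h=\mathfrak G/V$ acts on $Y=V^*$, and $\mathfrak hY$ is the annihilator of $\mathfrak z$. The annihilator $N$ of $V_2$ is $\mathfrak q$-stable, has dimension $k+e$, and maps onto $Y/\mathfrak hY$.

By Proposition 2.2 there are no SnN structures in real dimension at most 4. So $\mathfrak h$ has a basis $s_1,s_2,t_1,t_2$, with $s_j$ of type $(1,0)$ and $t_j=\bar s_j$, such that $s_2,t_2$ are central and $[s_1,t_1]\in\langle s_2,t_2\rangle$. We omit $s_2,t_2$ if $\dim\mathfrak h=2$.

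Give $s_1,t_1$ weight 1 and $s_2,t_2$ weight 3. Let $Y^j$ be the sum of the images of all words of weight at least $j$. Then $\operatorname{gr}Y$ is a module over the *commutative* ring $\mathbb C[s_j,t_j]$, generated by $\operatorname{gr}^0Y=Y/\mathfrak hY$. The subspace $\operatorname{gr}N$ is $\mathbb C[t_j]$-stable, contains $\operatorname{gr}^0Y$, and has dimension $k+e$. The same holds for $\operatorname{gr}\bar N$ and $\mathbb C[s_j]$.

Choose a basis $y_1,\dots,y_k$ of $\operatorname{gr}^0Y$ and a monomial order. The standard monomials $s^It^Ly_j$ form a basis of $\operatorname{gr}Y$ that is closed under division. At most $e$ of them have $I=0\ne L$, and at most $e$ have $I\neq0=L$. Therefore at most $e^2$ have both $I\neq0$ and $L\ne0$. This gives $2k+2e\le k+2e+e^2$. ∎

The next lemma provides our examples. Consider a finite-dimensional module $Y$ over $\mathbb C[s_1,\dots,s_r,t_1,\dots,t_r]$ on which the variables act as linearly independent nilpotent operators, with a conjugation exchanging $s_j$ and $t_j$. Let $\mathfrak m$ be the ideal generated by the variables. The equations
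$$d\omega^j=0,\qquad dy=\sum_j(\omega^j\wedge s_jy+\bar\omega^j\wedge t_jy)$$
define an NLA. For $r=1$ we also allow the term $\ell$ of (1).

**Lemma 2.4.** *The center of this NLA is dual to $Y/\mathfrak mY$. If $N\subset Y$ is stable under the $t_j$ and satisfies $Y=N\oplus\bar N=N+\mathfrak mY$, then $\langle\omega^j\rangle\oplus N$ is the space of $(1,0)$-forms of an SnN structure.*

*Proof.* Since the operators are independent, a central vector is killed by all $\omega^j$ and $\bar\omega^j$. Such a vector is central if and only if it annihilates $\mathfrak mY$. The $(1,0)$-forms generate a differential ideal, so the structure is integrable. The equality $N+\mathfrak mY=Y$ says that $\mathfrak z\cap\mathfrak q=0$. ∎

## 3. SnN complex structures with center of dimension $n-3$

In this section $n\ge5$ and $k\ge n-3$. Then $k\geq 2$, and Proposition 2.2 gives $m=3$ and $\dim\Pi=2$.

We use a relative version of Salamon's triangular coframe [S]. The subalgebra $\mathfrak q+W$ has codimension 3. It can be joined to $\mathfrak G$ by a chain of subalgebras, each an ideal of codimension one in the next. Hence the $(1,0)$-forms vanishing on $W$ have a basis $a,b,c$ with
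$$da=0,\qquad db=a\alpha,\qquad dc=a\beta+b\gamma,\tag{3}$$
where $\alpha,\beta,\gamma$ are 1-forms vanishing on $\mathfrak z$. Up to sign, $\Pi$ consists of the strictly triangular matrices with entries $\alpha(w),\beta(w),\gamma(w)$, for $w\in W$.

If $\alpha|_W=0$, then $\Pi=\operatorname{Hom}(T/E,E)$ with $\dim E=1$, and Proposition 2.3 gives $k\le1$. So $\alpha|_W\neq0$, and two cases remain.

**Definition 3.1.** We say that $J$ belongs to *Family A* if $\Pi^2=0$, that is, if $\gamma|_W=0$. Otherwise $J$ belongs to *Family B*.

### 3.1. Study of Family A

**Proposition 3.2.** *If $J$ belongs to Family A, then $\mathfrak g\cong\mathfrak g(Y,\ell)$, where $Y$ is one of the six modules in Theorem 1.1. Conversely, for these modules and any $\ell$, the algebra $\mathfrak g(Y,\ell)$ has an SnN structure and a center of dimension $n-3$.*

*Proof.* Proposition 2.3 applies with $e=2$. So $V$ is an abelian ideal of codimension 2, and $\mathfrak g\cong\mathfrak g(Y,\ell)$ with $Y=V^*$. We have $\dim Y=2k+4$ and $\dim\mathfrak mY=k+4$.

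The subspace $N$ in the proof of Proposition 2.3 generates $Y$. The space $U=N\cap\mathfrak mY$ has dimension 2, and $tN\subset U$. Thus $t^3=s^3=0$ on $Y$.

Suppose first that $t^2=0$. Then $\mathfrak mY=tN+s\bar N+stN$ has dimension at most 6. Hence $k=2$, and $Y$ has dimension 8 and two real generators. So $Y\cong A_1\oplus A_1$.

From now on let $t^2\ne0$. Choose $y\in N$ with $t^2y\neq0$. Then $U=\langle ty,t^2y\rangle$ and $N=\mathbb Cy\oplus U\oplus N_0$, where $tN_0=0$.

The image of $N_0$ in $Y/\mathfrak mY$ is a hyperplane, and we claim that it is stable under conjugation. Otherwise $N_0+\bar N_0$ generates $Y$, so $st=0$. Then $\mathfrak mY=U+\bar U$ has dimension 4, which is false.

We can therefore choose real generators $y_0,u_1,\dots,u_{k-1}$ of $Y$ with $u_j\in N_0+\mathfrak mY$. Then $ty\in\mathfrak my_0+\mathfrak m^2Y$. Since $ty$ and its conjugate generate $\mathfrak mY$, Nakayama's lemma gives $\mathfrak mY=\mathfrak my_0$.

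So $y_0$ generates a quotient of $A_4$ by a conjugation-stable ideal of dimension $4-k$. In particular $k\le4$. Every non-zero ideal of $A_4$ contains $s^2t^2$. A conjugation-stable ideal of dimension 2 is generated by some $xs^2t+\bar xst^2$, and multiplying $\omega$ by a scalar we may take $x=i$. Thus $y_0$ generates $A_k$, and we identify $y_0$ with $1\in A_k$.

Since $tu_j\in t\,\mathfrak mY$, there are $p_j\in\mathfrak mA_k$ with $su_j=sp_j$ and $tu_j=t\bar p_j$. Commutativity gives $p_j-\bar p_j\in\operatorname{Ann}(st)$. Consider
$$\mathcal E_k=\operatorname{Ann}(st)/(\operatorname{Ann}s+\operatorname{Ann}t),$$
with annihilators taken in $A_k$.

If $p_j-\bar p_j$ vanishes in $\mathcal E_k$, it equals $w-\bar w$ for some $w\in\operatorname{Ann}s$. Subtracting the real element $p_j-w$ from $u_j$ then gives $su_j=tu_j=0$. So only the class of $p_j-\bar p_j$ in $\mathcal E_k$ matters. The groups $\mathcal E_k$ are as follows.

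- In $A_4$, both $\operatorname{Ann}(st)$ and $\operatorname{Ann}s+\operatorname{Ann}t$ equal $(s^2,t^2)$. So $\mathcal E_4=0$.
- In $A_3$, they are $\mathfrak m^2$ and $(s^2,t^2)$. So $\mathcal E_3=\langle st\rangle$.
- In $A_2$, they are $\langle s-t\rangle+\mathfrak m^2$ and $\mathfrak m^2$. So $\mathcal E_2=\langle s-t\rangle$.

After a real linear change of the $u_j$, at most one of them has non-zero class. For that one we may take $p=ist$ if $k=3$, and $p=s$ if $k=2$. This gives the remaining five modules.

For the converse we apply Lemma 2.4. For $A_1\oplus A_1$, take $N=\mathbb C[t](1+ist)$ in each summand. In the other cases take $N=\mathbb C[t](1+ist)\oplus N_0$, where $N_0$ is spanned by the following vectors.

| $Y$ | basis of $N_0$ |
|---|---|
| $A_2\oplus\mathbb C$ | $v_1+is^2t$ |
| $\hat A_2$ | $u-t$ |
| $A_3\oplus\mathbb C^2$ | $v_1+st^2,\ v_2+ist^2$ |
| $\hat A_3\oplus\mathbb C$ | $u+ist+st^2,\ v_1+ist^2$ |
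| $A_4\oplus\mathbb C^3$ | $v_1+st^2,\ v_2+ist^2,\ v_3+is^2t^2$ |

In each case $tN_0=0$ and $\dim N=k+2$. Taking real and imaginary parts shows that $N+\bar N=Y$, and clearly $N+\mathfrak mY=Y$. ∎

### 3.2. Study of Family B

We write $I(\cdot)$ for the ideal generated by a set of forms, and we put $P=\langle a,\bar a\rangle$.

**Proposition 3.3.** *If $J$ belongs to Family B, then $k=2$, and $\mathfrak g$ has a coframe satisfying (2) and*
$$d\eta^1\in\Omega+\langle\tau,\sigma\rangle_{\mathbb R},\qquad d\eta^2\in\langle\tau,\sigma\rangle_{\mathbb R}.\tag{4}$$
*Conversely, any such equations define an NLA with two-dimensional center and an SnN structure.*

*Proof.* Since $\Pi$ is commutative, we can rescale $c$ so that $\gamma|_W=\alpha|_W$. The forms $\alpha|_W$ and $\beta|_W$ are independent.

Let $M=\langle a,b,c,\bar a,\bar b,\bar c\rangle$ be the annihilator of $W$. Contracting with a generic $w\in W$ shows that, for $\delta\in M$,
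$$ab\,d\delta=0\Rightarrow\delta\in P+\langle b,c\rangle,\qquad a\,d\delta=0\Rightarrow\delta\in P+\langle b\rangle.\tag{5}$$
We also use that $L_X=\iota_Xd$ is nilpotent on $\mathfrak G^*$ for every $X\in\mathfrak G$.

*Step 1: the forms $\alpha,\beta,\gamma$.* From $d^2b=0$ we get $d\alpha=a\alpha'$ for some $\alpha'$, and then $d\alpha'=a\alpha''$. From $d^2c=0$ we get $ab\,d\gamma=0$. By (5), $\gamma-\alpha\in P+\langle b,c\rangle$.

Take $X$ with $a(X)=0$ and $b(X)=1$. Then $L_X$ preserves $P+\langle b,\alpha\rangle$, and modulo this space it multiplies $c$ by the $c$-coefficient of $\gamma-\alpha$. So this coefficient is zero. Modifying $\beta$, we may assume that
$$dc=a\beta+b(\alpha+\nu\bar a).$$

Now $d^2c=0$ gives $d\beta=\nu\alpha\bar a+b\alpha'+a\beta'$ for some $\beta'$. Then $d^2\beta=0$ gives
$$a(\nu\alpha'\bar a+\alpha\alpha'+b\alpha''-d\beta')=0.$$
Contract with two vectors of the abelian subalgebra $W$. We find that $\alpha'|_W$ is a multiple of $\alpha|_W$. By (5), $\alpha'\equiv x\alpha+x'b$ modulo $P$ for some scalars $x,x'$.

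If $a(X)=1$, then modulo $P$ we have $L_Xb\equiv\alpha$ and $L_X\alpha\equiv x\alpha+x'b$. Nilpotency forces $x=x'=0$. Hence, for some $\varepsilon\in\mathbb C$ and after modifying $\beta'$,
$$d\alpha=\varepsilon\sigma,\qquad d\beta=(\nu\alpha+i\varepsilon b)\bar a+a\beta',\qquad d\beta'\in I(a,\bar a).\tag{6}$$

*Step 2: a subspace of forms.* Let $K$ be the span of $a,b,\alpha,\beta$ and their conjugates. By Lemma 2.1(ii), the annihilator of $\mathfrak z$ is $\mathfrak z^\perp=K+\langle c,\bar c\rangle$.

We have $dK\subset I(a,\bar a)$, whereas $dc$ and $d\bar c$ are independent modulo this ideal. So the sum is direct. Since $\beta'$ vanishes on $\mathfrak z$, it lies in $K$.

The formula $d\xi\equiv a\wedge s\xi+\bar a\wedge t\xi$ modulo $\sigma$ therefore defines commuting operators $s,t$ on $K/P$. By (6),
$$st(K/P)\subset\langle\alpha,\bar\alpha\rangle.\tag{7}$$

Fix $X_0\in\mathfrak G$ that annihilates $K$ and $\bar c$, with $c(X_0)=1$. Then $\iota_{X_0}d(\mathfrak z^\perp)=0$, but $X_0\notin\mathfrak z$.

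*Step 3: the remaining $(1,0)$-forms.* Let $\Phi\in\Lambda^2\mathfrak z^\perp\cap I(a,b,c)$ be a closed form such that $\Phi-\bar\Phi=2i\,d\xi$ for some real $\xi\in K$. An example is $\Phi=d(\eta+i\xi)$, where $\eta$ is the real form such that $\eta+i\xi$ has type $(1,0)$.

Modulo $I(a,\bar a)$, the form $\Phi$ is real and lies in $I(b,c)$. Therefore
$$\Phi=\Phi_0+h\,c\bar a+h'b\bar a+a\psi,$$
where $\Phi_0$ is a real $(1,1)$-form in $b,c$.

Let $x,x'$ be the coefficients of $c\bar b$ and $c\bar c$ in $\Phi_0$. Contracting $d\Phi=0$ with $X_0$ gives $x\,d\bar b+x'd\bar c\in I(a)$. Contracting with $W$ then gives $x=x'=0$. Thus $\Phi_0=h_0b\bar b$, with $h_0$ imaginary.

Modulo $I(a)$ we now have $d\Phi\equiv b(h_0\bar\alpha+h\alpha)\bar a$. So $h_0\bar\alpha+h\alpha\in P+\langle b\rangle$. Applying $d$ shows that the $b$-component vanishes:
$$h_0\bar\alpha+h\alpha\in P.\tag{8}$$
Since $\Phi-\bar\Phi\in\Lambda^2K$, we also have $\psi\in-\bar h\bar c+K$. In particular $\iota_{X_0}\Phi=h\bar a$.

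The forms $\eta$ above, together with $\mathfrak z^\perp$, span $\mathfrak G^*$. Since $X_0$ is not central, $h\neq0$ for some $\Phi$. By (8), we can rescale $b,c$ and add a multiple of $a$ to $\alpha$ so that $\alpha$ becomes real. These changes preserve $K$ and the shape of the equations. Then $\varepsilon$ is real.

In the new coframe, (8) gives $h=-h_0$ for every $\Phi$, so
$$\Phi=h(c\bar a+a\bar c-b\bar b)+h'b\bar a+a\psi',\qquad h\in i\mathbb R,\quad\psi'\in K.$$
A direct computation gives
$$d(c\bar a+a\bar c-b\bar b)=a(\beta+\bar\beta)\bar a.\tag{9}$$
Hence $d\Phi=0$ reads $t\psi'=-h(\beta+\bar\beta)-h'\alpha$ in $K/P$. The condition $\Phi-\bar\Phi=2i\,d\xi$ gives $2i\,s\xi=\psi'+\bar h'\bar b$. Since $t\bar b=\alpha$, we obtain
$$2i\,st\,\xi=-h(\beta+\bar\beta)+(\bar h'-h')\alpha.\tag{10}$$
Taking $h\ne0$ and using (7), we conclude that $\beta+\bar\beta\in\mathbb R\alpha+P$.

*Step 4: the equations.* Add a real multiple of $b$ to $c$, and a multiple of $a$ to $\beta$, so that $\beta$ becomes imaginary. Then $\mathfrak z^\perp=M\oplus\langle\alpha,\beta\rangle$, and so $k=2$.

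As $d\beta$ is imaginary, (6) gives
$$d\beta=\bar\nu\,db-\nu\,d\bar b+i\varepsilon\tau+i\mu\sigma$$
for some $\mu\in\mathbb R$. Define the real form $\theta$ by $\beta=i\theta+\bar\nu b-\nu\bar b$. This yields (2).

Choose real forms $\eta^1,\eta^2$ such that $\eta^1+i\alpha$ and $\eta^2+i\theta$ have type $(1,0)$. Since $d\alpha,d\theta\in I(a,b,c)$, Step 3 applies to $\Phi=d\eta^j$ with $\xi=0$. It gives $\psi'\equiv-\bar h'\bar b$ modulo $P$, and (10) shows that $h'$ is real.

Thus $d\eta^j\in\langle\Omega,\tau,\sigma\rangle_{\mathbb R}$. The form $\Omega$ must occur because $X_0$ is not central. A real linear change of $\eta^1,\eta^2$ gives (4).

Conversely, given (2), the forms $\sigma$ and $\tau$ are closed, $\Omega$ is closed by (9), and $d^2c=0$ is immediate. The center is the annihilator of $M+\langle\alpha,\theta\rangle$. The forms $a,\ b,\ c,\ \eta^1+i\alpha,\ \eta^2+i\theta$ generate a differential ideal, and they define an SnN structure. ∎

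## 4. Classification of the nilpotent Lie algebras

The algebras of Family B have an exact 2-form of rank 6, namely $d\eta^1$. In $\mathfrak g(Y,\ell)$, every exact 2-form lies in $I(\omega,\bar\omega)$ and has rank at most 4. So the two families share no Lie algebra.

### 4.1. NLAs underlying Family A

On each of the six modules, every non-zero operator $xs+\bar xt$ has rank at least 3. It follows that $V=Y^*$ is the only abelian subalgebra of codimension 2. Indeed, a vector outside $V$ in a second such subalgebra would act on $V$ with rank at most 2.

Changing the complement of $V$ adds to $\ell$ an arbitrary real form in $Y^*\circ s+Y^*\circ t$, that is, an arbitrary real form vanishing on $\operatorname{soc}Y$. Therefore $\mathfrak g(Y,\ell)\cong\mathfrak g(Y',\ell')$ if and only if some real linear isomorphism $Y\to Y'$ matches the planes of operators $\langle s,t\rangle$ and matches the restrictions of $\ell,\ell'$ to the socles up to a non-zero factor.

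The six modules are distinguished by $\dim Y$, $\dim\operatorname{soc}Y$ and $\dim\mathfrak m^3Y$. The following transformations bring $\ell$ to the values in the table:

- linear changes of the $v_j$, and addition to the $v_j$ of real elements of $\operatorname{soc}Y\cap\mathfrak mY$;
- the action of $GL(2,\mathbb R)$ on $A_1\oplus A_1$;
- the rotations $s\mapsto e^{i\vartheta}s$, $t\mapsto e^{-i\vartheta}t$ of $A_3$ and $\hat A_3$;
- the real dilations of $s,t$ in $A_2$, which act with weights 3 and 2 on $s^2t$ and $Q$;
- the automorphisms $1\mapsto1+xu$, $u\mapsto u$ of $\hat A_2$, with $x\in\mathbb R$, which send $Q$ to $Q-xs^2t$.

The listed values are inequivalent. They differ in whether $\ell$ vanishes on the canonical subspaces $\operatorname{soc}Y$, $\operatorname{soc}Y\cap\mathfrak mY$ and $\operatorname{soc}Y\cap\mathfrak m^3Y$, and, for $Y=A_2\oplus\mathbb C$, on the line $QY$. This line is canonical because $Q$ is, up to scale, the only quadratic form in $s,t$ that maps $Y$ into its socle.

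### 4.2. NLAs underlying Family B

The following substitutions preserve the shape of (2) and (4). Here $x\in\mathbb R$, $q\in\mathbb R^*$ and $\lambda\in\mathbb C^*$.

1. $(\theta,c)\mapsto(\theta+x\alpha,\ c+ixb)$. It sends $\mu$ to $\mu+x\varepsilon$ and $\Omega$ to $\Omega-x\tau$.
2. $c\mapsto c+xa$. It sends $\Omega$ to $\Omega+2x\sigma$.
3. For $\varepsilon=0$, $(b,\theta,c)\mapsto(b+ixa,\ \theta-2x(\bar\nu a+\nu\bar a),\ c+ixb)$. It sends $\tau$ to $\tau+2x\sigma$.
4. $(a,\alpha,b,\theta,c)\mapsto(\lambda a,\ q\alpha,\ q\lambda b,\ q^2\theta,\ q^2\lambda c)$, with $\eta^1$ rescaled. It sends $(\varepsilon,\nu,\mu)$ to $(q\varepsilon/|\lambda|^2,\ q\nu/\bar\lambda,\ q^2\mu/|\lambda|^2)$.

Suppose $\varepsilon\ne0$. Substitutions 1 and 4 give $\mu=0$, $\varepsilon=1$ and $\nu\in\{0,1\}$. The forms $\sigma=d\alpha$ and $\tau=d\theta$ can then be removed from (4) by modifying $\eta^1,\eta^2$.

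Suppose $\varepsilon=0$. Substitution 3 makes $d\eta^2$ a multiple of $\tau$ or of $\sigma$. If $\mu\neq0$, a multiple of $\sigma$ is removed by adding a multiple of $\theta$ to $\eta^2$. Substitutions 1 and 2 give $d\eta^1=\Omega$. Substitution 4 normalizes $(\nu,\mu)$, and we finally rescale $\eta^2$.

This leads to list (B). It remains to show that the list has no repetitions. The nilpotency step is 6 for $\varepsilon=1$ and 4 for $\varepsilon=0$, so we treat these cases separately.

*The case $\varepsilon=1$.* The annihilator of $[\mathfrak G,\mathfrak G]+\mathfrak z$ is $P$. Let $X\notin[\mathfrak G,\mathfrak G]+\mathfrak z$. If $a(X)\bar a(X)\ne0$, then
$$L_X^3\theta=-2\,a(X)\,\bar a(X)\,L_X\alpha\neq0.$$
If $a(X)=1$ and $\bar a(X)=0$, then $L_X^3c=i\bar\nu\bar a$. The conjugate case is similar.

For $\nu=0$, the vector dual to $a$ satisfies $L_X^3=0$. So $\nu=0$ if and only if $(\operatorname{ad}X)^3=0$ for some $X\notin[\mathfrak G,\mathfrak G]+\mathfrak z$.

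*The case $\varepsilon=0$.* The annihilators of the terms $\mathfrak g_3,\mathfrak g_2,\mathfrak g_1$ of the ascending central series are
$$F_1=P+\langle\alpha\rangle,\qquad F_2=F_1+\langle b,\bar b,\theta\rangle,\qquad F_3=F_2+\langle c,\bar c\rangle.$$
Three further subspaces are canonical:

- $P$, which is spanned by the contractions of exact 2-forms with $\mathfrak g_2$;
- $F_1+\langle b,\bar b\rangle$, which is the support of the exact 2-forms modulo $I(P)$;
- $F=F_3+\langle\eta^2\rangle$, which consists of the 1-forms $\varphi$ such that $\iota_Xd\varphi=0$ for all $X\in\mathfrak g_2$.

In list (B), $\Theta=0$ exactly when $dF=dF_3$, and $\Theta=\tau$ exactly when $dF\not\subset dF_3+\Lambda^2F_1$. So $\Theta$ is an invariant.

Consider a second coframe satisfying (2) with parameters $(0,\nu',\mu')$. Then $a'=\lambda_1a+\lambda_2\bar a$. The equations for $db'$ and $d\theta'$ force
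$$\alpha'=q\alpha,\qquad b'\equiv q(\lambda_1b+\lambda_2\bar b),\qquad\theta'\equiv p\theta\pmod{F_1},$$
with $p,q\in\mathbb R^*$.

Now compare the two sides of the equation for $dc'$ modulo $\Lambda^2F_1$. The terms $b\alpha$ and $\bar b\alpha$ give $c'\equiv q^2(\lambda_1c+\lambda_2\bar c)$ modulo $F_2$. The terms $a\theta$ and $\bar a\theta$ give
$$(p-q^2)\lambda_1=(p+q^2)\lambda_2=0.$$
So exactly one $\lambda_j$ is non-zero. Call it $\lambda$.

The term $ab$, or $\bar a\bar b$ if $\lambda=\lambda_2$, gives $|\lambda||\nu'|=|q||\nu|$. The equation for $d\theta'$ gives $|\lambda|^2\mu'=q^2\mu$ in both cases. Hence $(|\nu|^2,\mu)$ is an invariant up to a positive factor, and this separates the remaining algebras.

Together with Propositions 3.2 and 3.3, this proves Theorem 1.1. ∎

## 5. The largest possible center

We first show that the quadratic growth in Proposition 2.2 is attained.

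**Proposition 5.1.** *Let $m\ge3$ and $1\le k\le\lfloor m^2/3\rfloor+1$. There is an NLA of dimension $2(m+k)$ with $k$-dimensional center and an SnN structure.*

*Proof.* Let $r$ be the integer nearest to $m/3$, and let $e=m-r\ge r+1$. Consider the set of $e$ monomials
$$\Sigma=\{s_1,\dots,s_r,\ s_1^2,\dots,s_1^{e-r+1}\}.$$
Call a monomial *mixed* if it is $s_1^2t_1^2$, or if it is $f\bar g$ with $f,g\in\Sigma$ and at least one of $f,g$ of degree one. The number of mixed monomials is
$$2re-r^2+1=\lfloor m^2/3\rfloor+1.$$

Let $B$ be the monomial quotient of $\mathbb C[s_j,t_j]$ whose basis consists of $1$, $\Sigma$, $\bar\Sigma$ and the mixed monomials. The mixed monomials other than $s_1t_1$ span a submodule $R$, which is killed by every product $s_jt_l$. By nilpotency, $R$ has conjugation-stable submodules of every dimension up to $\dim R$. Dividing $B$ by one of them, we may assume that $\dim R=k-1$.

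Let $Y=B\oplus\{u_x:x\in R\}$, where the second summand is a copy of the vector space $R$, with
$$\bar u_x=u_{\bar x},\qquad s_ju_x=i\,s_jx,\qquad t_ju_x=-i\,t_jx.$$
The operators commute because $s_jt_lR=0$. We have $\dim Y=2(e+k)$ and $\dim Y/\mathfrak mY=k$.

The subspace
$$N=\mathbb C[t_1,\dots,t_r](1+is_1t_1)\oplus\{u_x+ix:x\in R\}$$
is stable under the $t_j$ and has dimension $e+k$. The sum $N+\bar N$ contains all $u_x$, the submodule $R$, and the elements $1$ and $s_1t_1$. It therefore also contains $\Sigma$ and $\bar\Sigma$, so $Y=N\oplus\bar N$. Since $N+\mathfrak mY=Y$, Lemma 2.4 applies. ∎

*Proof of Theorem 1.2.* Proposition 2.2 gives $n=m+k\le m+m^2/2$. Hence $m\ge\sqrt{2n+1}-1$, which is the upper bound.

For the lower bound, take $m=\lceil\sqrt{3n}\,\rceil-1$. Then $3\le m<\sqrt{3n}\le n$ and $m+m^2/3\ge n$. So Proposition 5.1 applies with $k=n-m$.

For the exact values, Proposition 2.2 gives $k\le1$ when $m\le2$, and $k\le4$ when $m=3$.

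Suppose that $m=4$ and $k\ge7$. Then $\dim\Pi=4$. By the equality case of Schur's theorem, $\Pi=\operatorname{Hom}(T/E,E)$ with $\dim E=2$. Proposition 2.3 gives $k\le4$, a contradiction. So $k\le6$ when $m=4$.

Thus $m\ge3$ for $n\ge4$, $m\ge4$ for $n\ge8$, and $m\ge5$ for $n\ge11$. For $m=3,4,5$, Proposition 5.1 realizes every $k$ up to $4,6,9$ respectively. This gives the stated values of $z(n)$. ∎
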